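\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Li}{\operatorname{Li}_2}

\title[Nonmodular infinite products by truncation]{Nonmodular infinite products by truncation, and the conjecture of Seo and Yee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chern's approximation of $1/(q^a;q^M)_\infty$ on Farey arcs. It consists of truncating the Lambert series of the logarithm and estimating each term separately. The same lemma bounds $1/(q,-q^3;q^4)_\infty$ on all minor arcs. From this we recover Chern's asymptotic formula for the coefficients of the latter product, and their positivity for $n\ge 350000$.

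\smallskip
\noindent\textbf{2020MSC}. 11P55, 11P82.
\end{abstract}

\maketitle

\section{Introduction}

For $|q|<1$ we write
$$(z;q)_\infty:=\prod_{j\ge 0}(1-zq^j)\qquad\text{and}\qquad (z_1,z_2;q)_\infty:=(z_1;q)_\infty(z_2;q)_\infty.$$
When $|z|<1$, the logarithm of $1/(z;q)_\infty$ always means $-\sum_{j\ge0}\log(1-zq^j)$, with principal branches.

Seo and Yee \cite{SY} reduced a conjecture of Coll, Mayers and Mayers \cite{CMM} on the index of seaweed algebras to the following statement.

\begin{conjecture}[Seo--Yee]\label{conj}
No coefficient of
\begin{equation}\label{eq:G}
G(q):=\sum_{n\ge0}g(n)q^n=\frac{1}{(q,-q^3;q^4)_\infty}
\end{equation}
is negative.
\end{conjecture}

Chern \cite{Che} proved that $g(n)>0$ for $n\ge 2.4\times10^{14}$. His main tool is an approximation of
$$\Phi_{a,M}(q):=\log\frac{1}{(q^a;q^M)_\infty}\qquad(1\le a\le M),$$
which is uniform over a Farey dissection of the circle. Building on work of Grosswald \cite{Gro}, he obtained it from a Mellin integral, the functional equation of the Hurwitz zeta function, a dual product, and a long evaluation of residues. Ding and Sun \cite{DS} later adapted this method to other products. Craig \cite{Cra} treated $G(q)$ directly, using Euler--Maclaurin summation near $q=\pm1$ and an interval-by-interval analysis elsewhere. He reduced Conjecture \ref{conj} to the finite range $n\le350000$ and thereby settled it.

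Our first aim is to show that Chern's approximation needs no transformation formula. Below, $\zeta'(s,\alpha)$ is the derivative in $s$ of the Hurwitz zeta function, and $\Li(z):=\sum_{\ell\ge1}z^\ell/\ell^2$. Constants implied by $\ll$ and $O$ are absolute unless a subscript is shown, and $O^*(x)$ stands for a quantity of modulus at most $x$.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{Che}}]\label{th:main}
Let $X\ge16$ and $N:=\lfloor\sqrt{2\pi X}\rfloor$. Suppose that
$$q=e^{-\tau+\frac{2\pi ih}{k}},\qquad \tau=X^{-1}+2\pi iY,$$
where $1\le h\le k\le N$, $\gcd(h,k)=1$, and $Y$ is real with $|Y|\le\frac1{kN}$. Given integers $1\le a\le M$, put $d:=\gcd(k,M)$, and define $b,b^*\in\{1,\dots,d\}$ by $b\equiv-ha$ and $b^*\equiv -b\pmod d$. Then
\begin{equation}\label{eq:main}
\begin{split}
\Phi_{a,M}(q)=\frac1\tau\frac{d^2}{k^2M}\bigg[&\pi^2\Big(\frac{b^2}{d^2}-\frac bd+\frac16\Big)\\
&+2\pi i\Big({-\zeta'}\Big({-1},\frac bd\Big)+\zeta'\Big({-1},\frac{b^*}d\Big)\Big)\bigg]+E,
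\end{split}
\end{equation}
where $|E|\ll X^{1/2}(M+\log X)$. In particular, $|\Re(E)|\ll_M X^{1/2}\log X$.
\end{theorem}

\begin{remark}
Only $\Re(E)$ is bounded in \cite{Che}. The logarithm can also be removed; see Remark \ref{rmk:log}.
\end{remark}

Our second aim is a short proof of Chern's result on $g(n)$, with Craig's threshold in place of $2.4\times10^{14}$. Here $I_\nu$ is the modified Bessel function of the first kind.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{Che}} and \cite{Cra}]\label{th:g}
As $n\to\infty$,
\begin{equation}\label{eq:g}
\begin{split}
g(n)&=\frac{\pi^{\frac14}\Gamma(\frac14)}{2^{\frac94}3^{\frac38}n^{\frac38}}I_{-\frac34}\bigg(\frac\pi2\sqrt{\frac n3}\bigg)
+(-1)^n\frac{\pi^{\frac34}\Gamma(\frac34)}{2^{\frac{11}4}3^{\frac58}n^{\frac58}}I_{-\frac54}\bigg(\frac\pi2\sqrt{\frac n3}\bigg)\\
&\quad+O\Big(n^{-\frac98}e^{\frac\pi2\sqrt{n/3}}\Big),
\end{split}
\end{equation}
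and the error is of smaller order than either main term. Moreover, $g(n)>0$ for all $n\ge350000$.
\end{theorem}

\begin{remark}
The proof uses no machine computation. It does not address $n<350000$, for which we refer to \cite{Cra}.
\end{remark}

\begin{remark}
The ingredients have precedents. Craig \cite{Cra} splits off up to three terms of the Lambert series of $\log G(q)$ and bounds the others trivially. Dilogarithmic main terms at roots of unity occur in the work of Parry \cite{Par} and of Bridges, Franke and Garnowski \cite{BFG} on $1/(zq;q)_\infty$; the latter control the errors by Euler--Maclaurin and Abel summation. The simplification here comes from cutting the series according to the width of the arc, at a point before which its terms need no cancellation. Section \ref{sec:major} is a bare form of the Euler--Maclaurin method used in \cite{Cra}, and Section \ref{sec:circle} is Wright's circle method, arranged as in \cite{Che}.
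\end{remark}

Section \ref{sec:prep} contains the truncation lemma and the proof of Theorem \ref{th:main}. We apply the lemma to $G(q)$ on the minor arcs in Section \ref{sec:minor}, approximate $G(q)$ near $q=\pm1$ in Section \ref{sec:major}, and deduce Theorem \ref{th:g} in Section \ref{sec:circle}.

\section{Preparations}\label{sec:prep}

\subsection{Truncating the Lambert series}

Write $H_L:=\sum_{1\le\ell\le L}1/\ell$, so that $H_0=0$. We shall use the bound
\begin{equation}\label{eq:tail}
\sum_{\ell>L}\frac1{\ell^2}\le\sum_{\ell>L}\frac1{\ell^2-\frac14}=\frac1{L+\frac12}\qquad(L=0,1,2,\dots).
\end{equation}

\begin{lemma}\label{le:key}
Let $1\le a\le M$ be integers, let $|\xi|=1$, and let $\omega$ be a root of unity of exact order $r$. Suppose that $\Re(\tau)=1/X>0$ and that $L\ge0$ is an integer with $rLM|\Im(\tau)|\le\pi$. Put
$$A:=\frac1M\sum_{\substack{1\le\ell\le L\\ r\mid\ell}}\frac{\xi^\ell}{\ell^2}\qquad\text{and}\qquad\mu:=\min(M,2).$$
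Then
$$\left|\log\frac1{(\xi e^{-a\tau};\omega e^{-M\tau})_\infty}-\frac A\tau\right|\le\Big(1+\frac r\pi\Big)H_L+\frac X{\mu(L+\frac12)}.$$
\end{lemma}

\begin{proof}
Expanding the logarithms and summing a geometric series gives
$$\log\frac1{(\xi e^{-a\tau};\omega e^{-M\tau})_\infty}=\sum_{\ell\ge1}\frac{\xi^\ell}{\ell}\,T_\ell,\qquad T_\ell:=\frac{e^{-a\ell\tau}}{1-\omega^\ell e^{-M\ell\tau}}.$$
With $u=\ell/X$ we have $|T_\ell|\le e^{-u}/(1-e^{-\mu u})\le1/(\mu u)$, because $e^u-1\ge u$ and $e^u-e^{-u}\ge2u$. By \eqref{eq:tail}, the terms with $\ell>L$ contribute at most $X/(\mu(L+\frac12))$.

Now let $\ell\le L$ and $w:=M\ell\tau$, so that $|\Im(w)|\le\pi/r$. It suffices to show that
\begin{equation}\label{eq:term}
T_\ell=O^*\Big(1+\frac r\pi\Big)\quad\text{if }r\nmid\ell,\qquad\quad T_\ell=\frac1w+O^*\Big(1+\frac1\pi\Big)\quad\text{if }r\mid\ell.
\end{equation}

If $r\nmid\ell$, then $r\ge2$, and the argument of $\omega^\ell e^{-w}$ is at distance at least $\pi/r$ from $2\pi\mathbb Z$. Hence $|1-\omega^\ell e^{-w}|\ge\sin\frac\pi r$, and $|T_\ell|\le\csc\frac\pi r\le1+\cot\frac\pi r\le1+\frac r\pi$.

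If $r\mid\ell$, put $\alpha:=a/M\in(0,1]$. Then $T_\ell-1/w=\varphi(w)$, where
$$\varphi(w):=\frac{e^{-\alpha w}}{1-e^{-w}}-\frac1w=\frac1{1-e^{-w}}\int_0^1(e^{-\alpha w}-e^{-sw})\,ds.$$
This function is holomorphic on the half-strip $\Re(w)\ge0$, $|\Im(w)|\le\pi$, and tends to $0$ at infinity there. On the horizontal sides $1-e^{-w}\ge1$, so the first expression gives $|\varphi|\le1+\frac1\pi$. On the vertical side the integral has modulus at most $|w|\int_0^1|s-\alpha|\,ds\le|w|/2$, while $|1-e^{-w}|\ge2|w|/\pi$, so $|\varphi|\le\frac\pi4$. The maximum principle completes the proof of \eqref{eq:term}.
\end{proof}

\subsection{Rewriting the main term}

The bracket in \eqref{eq:main} is a value of the dilogarithm, by the following classical identity.

\begin{lemma}\label{le:Li}
If $\beta,\beta^*\in(0,1]$ and $\beta+\beta^*\in\mathbb Z$, then
$$\Li(e^{-2\pi i\beta})=\pi^2\big(\beta^2-\beta+\tfrac16\big)+2\pi i\big({-\zeta'}(-1,\beta)+\zeta'(-1,\beta^*)\big).$$
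\end{lemma}

\begin{proof}
The real parts agree by the Fourier series of $\beta^2-\beta+\frac16$. For the imaginary parts we use Hurwitz's formula \cite[(25.11.9)]{DLMF}:
$$\zeta(1-s,\beta)=\frac{2\Gamma(s)}{(2\pi)^s}\sum_{\ell\ge1}\frac{\cos(\frac{\pi s}2-2\pi\ell\beta)}{\ell^s}\qquad(\Re(s)>1,\ 0<\beta\le1).$$
It gives
$$\zeta(1-s,\beta)-\zeta(1-s,\beta^*)=\frac{4\Gamma(s)}{(2\pi)^s}\sin\frac{\pi s}2\sum_{\ell\ge1}\frac{\sin2\pi\ell\beta}{\ell^s}.$$
Differentiating at $s=2$, where $\sin\frac{\pi s}2$ vanishes, we obtain
\[-\zeta'(-1,\beta)+\zeta'(-1,\beta^*)=-\frac1{2\pi}\sum_{\ell\ge1}\frac{\sin2\pi\ell\beta}{\ell^2}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Apply Lemma \ref{le:key} with
$$\xi=e^{\frac{2\pi iha}k},\qquad\omega=e^{\frac{2\pi ihM}k},\qquad r=\frac kd,\qquad L=\Big\lfloor\frac N{2M}\Big\rfloor.$$
This is allowed, since $rLM|\Im(\tau)|\le k\cdot\frac N2\cdot\frac{2\pi}{kN}=\pi$. We have $\xi^r=e^{-2\pi ib/d}$ and $|\tau|^{-1}\le X$. So by \eqref{eq:tail}, completing the sum $A$ gives
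$$\frac A\tau=\frac{\Li(e^{-2\pi ib/d})}{Mr^2\tau}+O^*\bigg(\frac X{L+\frac12}\bigg).$$
By Lemma \ref{le:Li}, the first term on the right is the main term of \eqref{eq:main}. Finally, $r,L\le N$ and $L+\frac12>\frac N{4M}$, whence
\[|E|\le\Big(1+\frac N\pi\Big)(1+\log N)+\frac{8MX}N\ll X^{1/2}(M+\log X).\tag*{\qedsymbol}\]

\begin{remark}\label{rmk:log}
In fact $|E|\ll MX^{1/2}$. Let $\delta_\ell$ be the distance from $\ell hM/k$ to the nearest integer. For $\ell\le L$ with $r\nmid\ell$, the argument of $\omega^\ell e^{-w}$ is at distance at least $2\pi\delta_\ell-\pi/r\ge\pi\delta_\ell$ from $2\pi\mathbb Z$, so $|T_\ell|\le1/(2\delta_\ell)$. In each block $jr<\ell<(j+1)r$, the numbers $\ell hM/k$ run through the nonzero multiples of $1/r$ modulo $1$. The block's contribution to $\sum_{\ell\le L}|T_\ell|/\ell$ is therefore $O(r)$ for $j=0$, by the Cauchy--Schwarz inequality, and $O(j^{-1}\log r)$ for $j\ge1$. The terms with $r\mid\ell$ give an error $O(H_L)$. Thus $(1+r/\pi)H_L$ may be replaced by $O(N+\log^2N)$.
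\end{remark}

\section{Bounds for $G(q)$ on the minor arcs}\label{sec:minor}

From now on we put
$$c:=\frac{\pi^2}{48}=0.20561\ldots.$$
On the circle $|q|=e^{-1/X}$, the two \emph{major arcs} consist of the points $\pm e^{-\tau}$ with $\Re(\tau)=1/X$ and $|\Im(\tau)|\le1/X$. The rest of the circle forms the \emph{minor arcs}.

\begin{theorem}\label{th:minor}
If $X\ge1300$, then $|G(q)|\le e^{0.198X}$ on the minor arcs.
\end{theorem}

\begin{proof}
We regard $G(q)$ as the single product $1/(q;-q^2)_\infty$. By Dirichlet's approximation theorem, there is a root of unity $\omega$ of order $r\le120$ such that
$$-q^2=\omega e^{-2\tau},\qquad\Re(\tau)=\frac1X,\qquad|\Im(\tau)|\le\frac\pi{120r}.$$
Put $\xi:=qe^\tau$, so that $\xi^2=-\omega$. Lemma \ref{le:key} applies with $a=1$, $M=2$ and $L=60$. As $H_{60}\le\frac32+\log30<5$, it yields
$$\log|G(q)|\le B+\frac X{121},\qquad B:=\Re\Big(\frac A\tau\Big)+5\Big(1+\frac r\pi\Big),\qquad A=\frac12\sum_{\substack{\ell\le60\\ r\mid\ell}}\frac{\xi^\ell}{\ell^2}.$$
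Since $\frac1{121}<0.0083$, it is enough to prove that $B\le0.1897X$.

\smallskip
\noindent\textit{Case 1: $r=1$.} Here $\xi=\pm i$. The real and imaginary parts of $A$ are partial sums of alternating series, with sums $-\pi^2/96=-0.10280\ldots$ and $\pm0.45798\ldots$ (half of Catalan's constant). The truncation errors are at most $1/(2\cdot61^2)<0.00014$. Hence $-0.103<\Re(A)<-0.102$ and $|\Im(A)|<0.459$, so $|A|<0.471$. Now $|\frac1\tau-\frac X2|=\frac X2$, and therefore (compare \cite[Lemma 5.2]{Par})
$$\Re\Big(\frac A\tau\Big)\le\frac X2\big(\Re(A)+|A|\big)<0.1845X.$$
Thus $B<0.1845X+6.6<0.1897X$.

\smallskip
\noindent\textit{Case 2: $r=2$.} Here $\xi=\pm1$ and $0<A<c$. Since $q=\pm e^{-\tau}$ is not on a major arc, $|\Im(\tau)|>1/X$, so $\Re(1/\tau)<X/2$. Thus $B<cX/2+9<0.11X$.

\smallskip
\noindent\textit{Case 3: $3\le r\le120$.} Here $|A|\le\pi^2/(12r^2)<1/r^2$, so $B<X/r^2+5(1+r/\pi)$. This bound is convex in $r$, and hence largest at $r=3$ or $r=120$. Thus
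\[B<\max\Big(\frac X9+10,\ \frac X{14400}+196\Big)<0.16X.\qedhere\]
\end{proof}

\section{Approximations of $G(q)$ near the dominant poles}\label{sec:major}

Define
$$C_+:=\frac{\Gamma(\frac14)}{2^{3/4}\pi^{1/2}}=1.216\ldots,\qquad C_-:=\frac{\Gamma(\frac34)}{2^{1/4}\pi^{1/2}}=0.581\ldots.$$

\begin{theorem}\label{th:major}
If $X\ge1300$, $\Re(\tau)=1/X$ and $|\Im(\tau)|\le1/X$, then
$$G(\pm e^{-\tau})=C_\pm\,\tau^{\mp1/4}e^{c/\tau}\big(1+O^*(5/X)\big).$$
\end{theorem}

\begin{proof}
For $0<\alpha<1$ and $t\ne0$ with $|\arg t|\le\frac\pi4$, we claim that
\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda_\alpha(t)&:=\log\frac1{(e^{-\alpha t};e^{-t})_\infty}\\
&\phantom{:}=\frac{\pi^2}{6t}+\Big(\alpha-\frac12\Big)\log t+\log\frac{\Gamma(\alpha)}{\sqrt{2\pi}}+O^*\Big(\frac{\sqrt2}8|t|\Big).
\end{split}
\end{equation}
The function $f(w):=\log w-\log(1-e^{-w})$, defined for $\Re(w)>0$, extends holomorphically to $w=0$ with $f(0)=0$. Also,
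$$f''(w)=\frac1{4\sinh^2(w/2)}-\frac1{w^2}=\sum_{m\ne0}\frac1{(w-2\pi im)^2}.$$
For $|\arg w|\le\frac\pi4$ we have $|2\sinh(w/2)|\ge\Re(w)\ge|w|/\sqrt2$ and $|w-2\pi im|\ge\sqrt2\pi|m|$. Hence $|f''(w)|\le\min(3|w|^{-2},\frac16)$, and $F(u):=f(ut)$ satisfies
$$\int_0^\infty|F''(u)|\,du\le|t|\int_0^\infty\min\big(3\rho^{-2},\tfrac16\big)\,d\rho=\sqrt2\,|t|.$$
For a positive integer $J$, the Euler--Maclaurin formula (two integrations by parts) reads
$$\sum_{j=0}^{J-1}F(j+\alpha)=\int_0^JF(u)\,du+\Big(\alpha-\frac12\Big)F(J)-\int_0^JP(u)F''(u)\,du.$$
Here $P(u):=\int_0^u(\{v-\alpha\}-\frac12)\,dv$, with $\{\cdot\}$ the fractional part; it vanishes at the integers, and $|P|\le\frac18$. As $J\to\infty$, we have, using Stirling's formula in the first line,
\begin{align*}
\sum_{j=0}^{J-1}F(j+\alpha)&=\Lambda_\alpha(t)+J\log(Jt)-J+\Big(\alpha-\frac12\Big)\log J-\log\frac{\Gamma(\alpha)}{\sqrt{2\pi}}+o(1),\\
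\int_0^JF(u)\,du&=\frac{\pi^2}{6t}+J\log(Jt)-J+o(1),\\
F(J)&=\log J+\log t+o(1).
\end{align*}
The terms involving $J$ cancel, and \eqref{eq:Lambda} follows.

Next, observe that
$$G(q)=\frac{(q^3;q^4)_\infty}{(q;q^4)_\infty(q^6;q^8)_\infty},\qquad G(-q)=\frac{(q;q^4)_\infty}{(q^3;q^4)_\infty(q^2;q^8)_\infty}.$$
Take $\alpha=\frac14$ for the upper sign and $\alpha=\frac34$ for the lower one. By \eqref{eq:Lambda},
\begin{align*}
\log G(\pm e^{-\tau})&=\Lambda_\alpha(4\tau)-\Lambda_{1-\alpha}(4\tau)+\Lambda_{1-\alpha}(8\tau)\\
&=\frac c\tau+\Big(\alpha-\frac12\Big)\log(2\tau)+\log\frac{\Gamma(\alpha)}{\sqrt{2\pi}}+O^*\big(2\sqrt2\,|\tau|\big).
\end{align*}
It remains to exponentiate, noting that $2\sqrt2\,|\tau|\le4/X$ and $e^{4/X}-1\le5/X$.
\end{proof}

\section{The circle method}\label{sec:circle}

We now prove Theorem \ref{th:g}. Let $n\ge350000$, and put
$$X:=\sqrt{\frac nc}>1300,\qquad\lambda:=cX=\frac nX=\frac\pi4\sqrt{\frac n3},\qquad\nu_\pm:=-1\pm\frac14.$$
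Cauchy's formula on $|q|=e^{-1/X}$ gives $g(n)=g_++g_-+g_0$, where $g_\pm$ comes from the major arc at $\pm1$ and $g_0$ from the minor arcs. By Theorem \ref{th:minor},
$$|g_0|\le e^{\lambda+0.198X}\le e^{2\lambda-0.0076X}.$$
Substituting $q=\pm e^{-w/X}$ and using Theorem \ref{th:major}, we get
$$g_\pm=(\pm1)^n\,\frac{C_\pm X^{\nu_\pm}}{2\pi i}\int_{1-i}^{1+i}w^{\mp1/4}e^{\lambda(w+1/w)}\big(1+O^*(5/X)\big)\,dw.$$
We compare this with Schl\"afli's integral \cite[\S6.22]{Wat},
$$I_\nu(2\lambda)=\frac1{2\pi i}\int w^{-\nu-1}e^{\lambda(w+1/w)}\,dw,$$
taken along the path $-\infty-i\to1-i\to1+i\to-\infty+i$, with $\nu=\nu_\pm$.

On the segment $w=1+iv$, $|v|\le1$, we have $\Re(w+1/w)\le2-v^2/2$ and $|w^{\mp1/4}|\le2^{1/8}$. Therefore
\begin{equation}\label{eq:segment}
\frac1{2\pi}\int_{1-i}^{1+i}\big|w^{\mp1/4}e^{\lambda(w+1/w)}\big|\,|dw|\le\frac{2^{1/8}e^{2\lambda}}{\sqrt{2\pi\lambda}}<0.96X^{-1/2}e^{2\lambda}.
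\end{equation}
On the two rays, write $\Re(w)=1-s$ with $s\ge0$. There $\Re(1/w)\le\frac12$ and $|w^{\mp1/4}|\le|w|\le2+s$, so their total contribution to $I_{\nu_\pm}(2\lambda)$ has modulus at most
\begin{equation}\label{eq:rays}
\frac{e^{3\lambda/2}}\pi\int_0^\infty(2+s)e^{-\lambda s}\,ds\le e^{3\lambda/2}<0.04X^{-3/2}e^{2\lambda}.
\end{equation}
It follows that $g_\pm=(\pm1)^nC_\pm X^{\nu_\pm}\big(I_{\nu_\pm}(2\lambda)+O^*(5X^{-3/2}e^{2\lambda})\big)$. Adding the three contributions, we arrive at
\begin{equation}\label{eq:explicit}
\begin{split}
g(n)&=C_+X^{-3/4}I_{-\frac34}(2\lambda)+(-1)^nC_-X^{-5/4}I_{-\frac54}(2\lambda)\\
&\quad+O^*\Big(\big(7X^{-9/4}+e^{-0.0076X}\big)e^{2\lambda}\Big).
\end{split}
\end{equation}
Since $X=4\sqrt{3n}/\pi$, this gives \eqref{eq:g}. As $I_\nu(z)\sim e^z/\sqrt{2\pi z}$, the two main terms have exact orders $X^{-5/4}e^{2\lambda}$ and $X^{-7/4}e^{2\lambda}$, and both dominate the error.

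It remains to prove positivity. By \eqref{eq:segment} and \eqref{eq:rays}, $|I_{-5/4}(2\lambda)|\le X^{-1/2}e^{2\lambda}$. For the leading term we use three standard facts, valid for $z,\nu>0$ \cite[(10.27.2) and \S10.37]{DLMF}: $I_{-\nu}(z)=I_\nu(z)+\frac2\pi\sin(\pi\nu)K_\nu(z)$; the Bessel function $K_\nu(z)$ is positive; and $I_\nu(z)$ decreases in $\nu$. They give
$$I_{-\frac34}(z)>I_{\frac34}(z)>I_{\frac32}(z)=\sqrt{\frac2{\pi z}}\Big(\cosh z-\frac{\sinh z}z\Big)>\frac{e^z}{\sqrt{2\pi z}}\Big(1-\frac1z\Big).$$
Since $2\lambda>500$, we obtain $I_{-3/4}(2\lambda)>0.62X^{-1/2}e^{2\lambda}$. Hence, by \eqref{eq:explicit},
$$X^{5/4}e^{-2\lambda}g(n)>0.62\,C_+-C_-X^{-1/2}-7X^{-1}-X^{5/4}e^{-0.0076X}.$$
Each of the three subtracted terms decreases for $X\ge1300$. Evaluating at $X=1300$ shows that the right-hand side exceeds $0.75-0.02-0.01-0.41>0$. This completes the proof of Theorem \ref{th:g}. \qed

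\end{document}
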